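\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Sch}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\RE}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of norm inflation for NLS]
{A short proof of norm inflation for nonlinear Schr\"odinger equations
in Fourier-Lebesgue and modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

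\begin{abstract}
We give short proofs of the four theorems of Bhimani and Carles on norm
inflation, with and without infinite loss of regularity, for nonlinear
Schr\"odinger equations at negative regularity. The main step is to
average the low frequencies of the solution in time. All the
interactions of leading order then have the same sign, so it is enough
to exhibit one of them. Neither power series nor geometric optics is
needed. We also obtain norm inflation at every negative regularity when
the summability index in frequency differs from two.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setting}

Let $d,\si\ge1$ be integers and $\mu=\pm1$. This paper deals with the
nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\partial_t\psi+\frac12\Delta\psi=\mu|\psi|^{2\si}\psi,\quad x\in\R^d;
\qquad \psi_{\mid t=0}=\psi_0,
\end{equation}
and with the following strong form of ill-posedness.

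\begin{definition}
Let $X\hookrightarrow\Sch'(\R^d)$ be a Banach space. There is
\textbf{norm inflation} in $X$ if, for each $\delta>0$, one can find
$\psi_0\in\Sch(\R^d)$ and $T\in(0,\delta)$ such that the solution to
\eqref{nls} is defined on $[0,T]$, with
\[
\|\psi_0\|_X<\delta,\qquad \|\psi(T)\|_X>\delta^{-1}.
\]
\end{definition}

The notion goes back to Christ, Colliander and Tao \cite{CCT}. In
$H^s(\R^d)$, norm inflation holds for
$s<\min(0,\frac d2-\frac1\si)$: see Kishimoto \cite{Ki}, and Oh
\cite{Oh} for the cubic case. Both follow the power series method of
Bejenaru--Tao \cite{BT} and Iwabuchi--Ogawa \cite{IO}. Using geometric
optics, Carles, Dumas and Sparber \cite{CDS} showed that for $d\ge2$ and
$s<-1/(2\si+1)$, data which are small in $H^s(\R^d)$ may produce
solutions which are large in every $H^k(\R^d)$. This is called an
\textbf{infinite loss of regularity}; the periodic case is treated by
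Carles and Kappeler \cite{CK}.

Bhimani and Carles \cite{BC} extended both phenomena to
Fourier-Lebesgue and modulation spaces. Our purpose is to give simpler
proofs of their four theorems, which keep below the numbers they have
in \cite{BC}.

\subsection{Fourier-Lebesgue spaces}

For $1\le p\le\infty$ and $s\in\R$, the norm of $\F L^p_s(\R^d)$ is
\[
\|f\|_{\F L^p_s}=\|\jb{\cdot}^s\hat f\|_{L^p},\quad\text{where}\quad
\hat f(\xi)=\frac1{(2\pi)^d}\int_{\R^d}e^{-ix\cdot\xi}f(x)\,dx
\]
and $\jb\xi=(1+|\xi|^2)^{1/2}$. The regularity which is critical for the
scaling of \eqref{nls} is
\[
s_c(p)=\frac d{p'}-\frac1\si,\qquad \frac1p+\frac1{p'}=1.
\]

\begin{theorem}\label{theo:FL}
If $1\le p\le\infty$ and $s<\min(0,s_c(p))$, then there is norm
inflation in $\F L^p_s(\R^d)$.
\end{theorem}

\begin{theorem}\label{theo:FLloss}
Suppose $d\si\ge2$ and $s<-\frac1{2\si+1}$. One can find times
$t_n\to0$ and solutions $\psi_n$ to \eqref{nls} on $[0,t_n]$, with
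$\psi_n(0)\in\Sch(\R^d)$, such that for all $p\in[1,\infty]$ and
$k\in\R$,
\[
\|\psi_n(0)\|_{\F L^p_s}\to0,\qquad
\|\psi_n(t_n)\|_{\F L^p_k}\to\infty.
\]
\end{theorem}

\begin{remark}
The proof shows that $\|\psi_n(t_n)\|_Y\to\infty$ for every Banach space
$Y$ continuously embedded in $\Sch'(\R^d)$.
\end{remark}

\subsection{Modulation spaces}

Fix $g\in\Sch(\R^d)\setminus\{0\}$. For $1\le p,q\le\infty$ and
$s\in\R$, the norm of $M^{p,q}_s(\R^d)$ is
\[
\|f\|_{M^{p,q}_s}
=\big\|\jb\xi^s\|V_gf(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi},\qquad
V_gf(x,\xi)=\int_{\R^d}f(y)\overline{g(y-x)}e^{-iy\cdot\xi}dy.
\]
This defines a Banach space, which does not depend on $g$, and
$\Sch\hookrightarrow M^{p,q}_s\hookrightarrow\Sch'$; see
\cite[Chapter~11]{Gr}.

\begin{theorem}\label{theo:M}
There is norm inflation in $M^{2,q}_s(\R^d)$ in each of the following
cases:
\begin{itemize}
\item $1\le q\le2$ and $s<\min(0,s_c(2))$;
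\item $2\le q\le\infty$ and $s<\min(0,s_c(q))$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{theo:Mloss}
Suppose $d\si\ge2$ and $s<-\frac1{2\si+1}$. The sequences in
Theorem~\ref{theo:FLloss} can be chosen so that, in addition, for all
$p,q\in[1,\infty]$ and $k\in\R$,
\[
\|\psi_n(0)\|_{M^{p,q}_s}\to0,\qquad
\|\psi_n(t_n)\|_{M^{p,q}_k}\to\infty.
\]
\end{theorem}

Our argument for the case $q<2$ of Theorem~\ref{theo:M} gives more.

\begin{theorem}\label{theo:all}
If $p\in[1,\infty]\setminus\{2\}$, then there is norm inflation in
$\F L^p_s(\R^d)$ and in $M^{2,p}_s(\R^d)$ for every $s<0$.
\end{theorem}

In this generality, the statement appears to be new. For the cubic
equation, some cases beyond \cite{BC} are due to Bhimani and Haque
\cite{BH}, and Klaus \cite{Kl} showed that on the line, the flow map is
not $C^3$ in $M^{p,q}_s$ if $s<0$. The only spaces of negative
regularity in the scales $\F L^p_s$ and $M^{2,p}_s$ which are left out
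by Theorems~\ref{theo:FL} and \ref{theo:all} are $H^s(\R)$, for $\si=1$
and $-\frac12\le s<0$. There, norm inflation holds at $s=-\frac12$
\cite{Ki,Oh}, while the problem is well posed for $s>-\frac12$
\cite{HKV}.

\subsection{Comments and outline of the paper}

In \cite{BC}, Theorems~\ref{theo:FL} and \ref{theo:M} rest on the full
Picard series, each term of which is estimated in the target norm
through the size of its Fourier support. Theorems~\ref{theo:FLloss} and
\ref{theo:Mloss} rest on multiphase geometric optics: one solves an
infinite system of profile equations, and shows by integration by parts
that the non-resonant terms are small. Infinite loss of regularity can
also be read off the Picard series, see \cite[Appendix~A]{Ki} and
\cite{BH}. Another route to norm inflation, followed on tori in
\cite{OW,SW}, is a comparison with the dispersionless equation. In
\cite{SW} it is carried out in $\F L^1$ and $\F L^\infty$, for data at
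frequency $N$ and times $T\ll N^{-2}$. Such times are too short for our
proof of Theorem~\ref{theo:FLloss}, where $T\approx N^{-1}$.

Here, both phenomena follow from one lower bound,
Proposition~\ref{prop:key}, which is based on two observations. First,
we pair the solution with a single test function. The error then has to
be estimated only in the Wiener algebra, where Gronwall's lemma
suffices. Second, we average this pairing in time. An interaction with
phase $\Phi$ then comes with the Fej\'er weight
$(1-\cos T\Phi)/(T\Phi^2)\ge0$. If $\hat\psi_0\ge0$, we may keep one
interaction and discard all the others, resonant or not, without
estimating them.

Several ingredients are borrowed. The two-scale data are a smooth
version of those in \cite{IO,Ki,BC}, the Wiener algebra is used for
related purposes in \cite{CDS,CK,Oh}, and the resonant frequencies of
Section~\ref{sec:loss} come from \cite{CDS,Ki}. Our test function plays
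the role of the zero Fourier mode in \cite{CK}. Discarding terms by
positivity of the Fej\'er kernel is a classical device for exponential
sums, see e.g. \cite[Chapter~7]{Mo}.

The case $q<2$ of Theorem~\ref{theo:M} requires a separate argument. The
proof in \cite[Section~4]{BC} uses the bound
$\|\psi_0\|_{M^{2,q}_s}\lesssim R$, in the notation of that paper.
However, by \eqref{eq:norm} below, the data chosen there have norm
comparable to $RA^{d(1/q-1/2)}$, which is large if $q<2$. We use instead
a small dispersion limit followed by a Galilean transform. These two
tools were combined in \cite{CCT} to rule out uniform continuity of the
flow in $H^s$, $s<0$.

Section~\ref{sec:prelim} contains the only stability estimate that we
need. Proposition~\ref{prop:key} and Theorem~\ref{theo:FL} are proved in
Section~\ref{sec:FL}, Theorems~\ref{theo:M} and \ref{theo:all} in
Section~\ref{sec:M}, and Theorems~\ref{theo:FLloss} and
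\ref{theo:Mloss} in Section~\ref{sec:loss}.

\subsubsection*{Notations}
We set $m=2\si+1$, $F(u)=|u|^{2\si}u$ and $S(t)=e^{i\frac t2\Delta}$.
The canonical basis of $\R^d$ is $(e_j)$. We write $x\lesssim y$ if
$x\le Cy$ with $C$ independent of the parameters which vary in the
argument, and $x\approx y$ if $x\lesssim y\lesssim x$.

\section{Preliminary: function spaces and stability}\label{sec:prelim}

Let $X^p_s$ stand for either $\F L^p_s$ or $M^{2,p}_s$, and set $r=p$ in
the first case, $r=2$ in the second. We equip $X^p_s$ with the
equivalent norm
\begin{equation}\label{eq:norm}
\|f\|_{X^p_s}=\big\|\jb n^s\|\hat f\|_{L^r(Q_n)}\big\|_{\ell^p(n\in\Z^d)},
\qquad Q_n=n+[0,1)^d.
\end{equation}
The equivalence is clear for $\F L^p_s$. For $M^{2,p}_s$, it is the
usual description by frequency-uniform decomposition \cite{WH}, combined
with Plancherel's theorem. H\"older's inequality gives, for $s<0$ and
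$R\ge1$,
\begin{equation}\label{eq:holder}
\int_{|\xi|\le R}|\hat f(\xi)|\,d\xi\lesssim R^{d/p'-s}\|f\|_{X^p_s}.
\end{equation}

Let $W=\F L^1_0$ be the Wiener algebra. Its norm is preserved by $S(t)$
and by complex conjugation, and $\|uv\|_W\le\|u\|_W\|v\|_W$. Hence
\begin{equation}\label{eq:lip}
\|F(u)-F(v)\|_W\le m\max(\|u\|_W,\|v\|_W)^{2\si}\|u-v\|_W.
\end{equation}
By the contraction principle, each $\psi_0\in W$ generates a unique
maximal solution $\psi\in C([0,T^*);W)$, whose norm is unbounded if
$T^*<\infty$. These are the solutions we work with. Since
$W\subset L^\infty$, for Schwartz data they are the usual smooth
solutions, by persistence of regularity (see e.g.
\cite[Section~3.3]{Tao}).

\begin{lemma}\label{lem:stab}
Let $v\in C^1([0,T];\Sch(\R^d))$ satisfy $\|v(t)\|_W\le M$ on $[0,T]$,
and suppose that
\[
\eps:=e^{m(2M)^{2\si}T}\int_0^T
\Big\|i\partial_tv+\frac12\Delta v-\mu F(v)\Big\|_Wdt<M.
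\]
Then the solution to \eqref{nls} with $\psi_0=v(0)$ is defined on
$[0,T]$, and satisfies $\|\psi(t)-v(t)\|_W\le\eps$ there.
\end{lemma}

\begin{proof}
As long as $t\le T$ and $\|\psi\|_W\le2M$ on $[0,t]$, Duhamel's formula,
\eqref{eq:lip} and Gronwall's lemma yield $\|\psi(t)-v(t)\|_W\le\eps$,
and so $\|\psi(t)\|_W\le M+\eps<2M$. By continuity, these bounds persist
up to time $T$.
\end{proof}

\section{Norm inflation in Fourier-Lebesgue spaces}\label{sec:FL}

\subsection{Creation of low frequencies}

Fix $\kappa_1,\dots,\kappa_m\in\Z^d\setminus\{0\}$, not necessarily
distinct, such that
\begin{equation}\label{eq:kappa}
\sum_{j=1}^m(-1)^{j+1}\kappa_j=0,\qquad\text{and set}\quad
\omega=\Big|\sum_{j=1}^m(-1)^{j+1}|\kappa_j|^2\Big|.
\end{equation}
Fix also $\chi,\rho\in C_c^\infty(\R^d)$ as follows: $\chi\ge0$ is
supported in the unit ball and has integral one, while $0\le\rho\le1$,
$\rho(\xi)=1$ for $|\xi|\le m$, and $\rho(\xi)=0$ for $|\xi|\ge m+1$.
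Given $a>0$, $A\ge1$ and $N\ge2mA$, define $\psi_0\in\Sch(\R^d)$ by
\begin{equation}\label{eq:data}
\hat\psi_0(\xi)=\frac a{mA^d}\sum_{j=1}^m
\chi\Big(\frac{\xi-N\kappa_j}A\Big).
\end{equation}
Then $\hat\psi_0\ge0$ and $\|\psi_0\|_W=a$. We measure the low
frequencies of the solution by
\[
G(t)=\RE\Big(i\mu\int_{\R^d}\rho(\xi/A)\,e^{i\frac t2|\xi|^2}
\hat\psi(t,\xi)\,d\xi\Big).
\]

\begin{proposition}\label{prop:key}
There is $c\in(0,1)$, depending only on $\si$ and the $\kappa_j$, with
the following property. If $T>0$ and
\begin{equation}\label{eq:T}
T\left(a^{2\si}+NA+\omega N^2\right)\le c,
\end{equation}
then the solution with data \eqref{eq:data} is defined on $[0,T]$, and
$G(t)\ge cTa^m$ for some $t\in(0,T]$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:stab} to $v(t)=S(t)\psi_0$, with $M=a$. For $c$
small, we have $\eps\le2Ta^m<a$. So $\psi$ is defined on $[0,T]$, and by
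\eqref{eq:lip},
\begin{equation}\label{eq:err}
\|F(\psi)-F(v)\|_W\le m(2a)^{2\si}\cdot2Ta^m\le m2^mc\,a^m.
\end{equation}
On the support of $\hat\psi_0$ we have $|\xi|\ge N-A>(m+1)A$, hence
$G(0)=0$. By \eqref{nls},
\[
G'(t)=\RE\int_{\R^d}\rho(\xi/A)\,e^{i\frac t2|\xi|^2}
\widehat{F(\psi)}(t,\xi)\,d\xi.
\]
We replace $F(\psi)$ with $F(v)=v\bar vv\cdots\bar vv$, and write the
Fourier transform of this product as a convolution. In view of
\eqref{eq:err},
\[
G'(t)\ge\int_{\R^{md}}\cos(t\Phi)\,d\nu-m2^mc\,a^m,
\]
where, with $\xi=\sum_{j=1}^m(-1)^{j+1}\xi_j$,
\[
\Phi=\frac12\Big(|\xi|^2-\sum_{j=1}^m(-1)^{j+1}|\xi_j|^2\Big),\qquad
d\nu=\rho(\xi/A)\prod_{j=1}^m\hat\psi_0(\xi_j)\,d\xi_j.
\]
Now take the mean value of $G$:
\begin{equation}\label{eq:mean}
\frac1T\int_0^TG(t)\,dt=\int_0^T\Big(1-\frac tT\Big)G'(t)\,dt
\ge\int_{\R^{md}}K_T(\Phi)\,d\nu-m2^mc\,Ta^m.
\end{equation}
Here $K_T$ is the Fej\'er kernel, given by $K_T(0)=T/2$ and
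\[
K_T(\Phi)=\int_0^T\Big(1-\frac tT\Big)\cos(t\Phi)\,dt
=\frac{1-\cos(T\Phi)}{T\Phi^2}\ge0.
\]
Since $\nu$ is a positive measure, \eqref{eq:mean} remains true if we
integrate only over
\[
E=\{(\xi_1,\dots,\xi_m):\ |\xi_j-N\kappa_j|\le A\text{ for all }j\}.
\]
On $E$, \eqref{eq:kappa} gives $|\xi|\le mA$ and
$|\Phi|\lesssim NA+\omega N^2$. By the first bound, $\rho(\xi/A)=1$ on
$E$, so $\nu(E)\ge(a/m)^m$. By the second one and \eqref{eq:T},
$T|\Phi|\le1$ on $E$ if $c$ is small, and then $K_T(\Phi)\ge T/4$.
Therefore
\[
\frac1T\int_0^TG(t)\,dt\ge\Big(\frac1{4m^m}-m2^mc\Big)Ta^m\ge cTa^m
\]
for $c$ small enough, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:FL}}\label{sec:proofFL}

Let $s<\min(0,s_c(p))$. We prove norm inflation in $X^p_s$, for both
meanings of this symbol. Take $\kappa_2=2e_1$ and $\kappa_j=e_1$ for
$j\ne2$, so that \eqref{eq:kappa} holds. For $L\ge2m$, set
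\[
N=LA,\qquad a=L^{|s|/2}A^{d/p'-s},\qquad T=\frac c2\,a^{-2\si}.
\]
The function $\hat\psi_0$ is $O(aA^{-d})$, and its support meets
$O(A^d)$ cubes $Q_n$, all with $\jb n\approx N$. Thus
\[
\|\psi_0\|_{X^p_s}\lesssim aA^{-d/p'}N^s=L^{-|s|/2}.
\]
The assumption $s<s_c(p)$ reads $2\si(d/p'-s)>2$. So for fixed $L$ and
large $A$, we have $NA+\omega N^2\le a^{2\si}$, and \eqref{eq:T} holds.
By Proposition~\ref{prop:key} and \eqref{eq:holder}, there is
$t\in(0,T]$ such that
\[
\|\psi(t)\|_{X^p_s}\gtrsim A^{s-d/p'}G(t)\gtrsim A^{s-d/p'}a=L^{|s|/2}.
\]
The implicit constants depend neither on $L$ nor on $A$. Given $\delta$,
we choose $L$ large, and then $A$ so large that moreover $T<\delta$.
\qed

\section{Norm inflation in modulation spaces}\label{sec:M}

For $q\ge2$, Theorem~\ref{theo:M} was proved in
Section~\ref{sec:proofFL}. For $q<2$, it is contained in
Theorem~\ref{theo:all}, to which we now turn.

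\subsection{The equation without dispersion}

Let $\gamma(x)=e^{-|x|^2}$. The Schwartz functions
\[
f_\tau=\gamma\exp\left(-i\mu\tau\gamma^{2\si}\right),\qquad\tau\in\R,
\]
solve $i\partial_\tau f_\tau=\mu F(f_\tau)$.

\begin{lemma}\label{lem:spread}
As $|\tau|\to\infty$, the norm $\|f_\tau\|_{X^p_0}$ tends to infinity if
$p<2$, and to zero if $p>2$.
\end{lemma}

\begin{proof}
With $h_y(x)=\gamma^{2\si}(x+y)-\gamma^{2\si}(x)$, expanding
$|\hat f_\tau|^2$ gives
\[
\|\hat f_\tau\|_{L^\infty}^2\le\int_{\R^d}\Big|\int_{\R^d}
\gamma(x+y)\gamma(x)e^{-i\mu\tau h_y(x)}dx\Big|\,dy.
\]
For $y\ne0$, the function $h_y$ is real analytic and not constant, so
its critical points form a closed null set. The inner integral therefore
tends to zero: approximate the amplitude in $L^1$ by smooth functions
compactly supported outside this set, and integrate by parts. By
dominated convergence, $\|\hat f_\tau\|_{L^\infty}\to0$.

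As $\|\hat f_\tau\|_{L^2}$ is a positive constant, the claim for
$\F L^p_0$ follows from
\[
\|\hat f_\tau\|_{L^2}^2\le
\|\hat f_\tau\|_{L^p}^p\|\hat f_\tau\|_{L^\infty}^{2-p}\quad(p<2),\qquad
\|\hat f_\tau\|_{L^p}\le
\|\hat f_\tau\|_{L^2}^{2/p}\|\hat f_\tau\|_{L^\infty}^{1-2/p}\quad(p>2).
\]
By H\"older's inequality on each $Q_n$, the $M^{2,p}_0$ norm is at least
the $\F L^p_0$ norm if $p<2$, and at most this norm if $p>2$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:all}}

Let $p\ne2$, $s<0$ and $\delta>0$. By Lemma~\ref{lem:spread}, we can fix
$\tau_0<\tau_1$ and $b>0$ such that
\[
b\|f_{\tau_0}\|_{X^p_0}<\delta,\qquad
b\|f_{\tau_1}\|_{X^p_0}>\delta^{-1}
\]
(take $\tau_0=0$ if $p<2$, and $\tau_1=0$ if $p>2$). For an integer
$N\to\infty$, set
\[
a=bN^{|s|},\qquad T=(\tau_1-\tau_0)a^{-2\si}\to0,\qquad
v(t)=af_{\tau_0+a^{2\si}t}.
\]
Then $i\partial_tv=\mu F(v)$, and $\|v\|_W+\|\Delta v\|_W\lesssim a$ on
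$[0,T]$. For large $N$, Lemma~\ref{lem:stab} applies, with $M\approx a$
and $\eps\lesssim aT$. It yields a solution $u$ to \eqref{nls} on
$[0,T]$ such that
\[
a^{-1}u(0)=f_{\tau_0},\qquad
\|a^{-1}u(T)-f_{\tau_1}\|_W\lesssim T\to0.
\]
Along a subsequence, $a^{-1}\hat u(T)\to\hat f_{\tau_1}$ almost
everywhere.

By Galilean invariance,
$\psi(t,x)=e^{iNx_1-iN^2t/2}u(t,x-Nte_1)$ also solves \eqref{nls}. Since
$|\hat\psi(t,\xi+Ne_1)|=|\hat u(t,\xi)|$,
\[
\|\psi(t)\|_{X^p_s}
=b\,\big\|w_N(n)\|a^{-1}\hat u(t)\|_{L^r(Q_n)}\big\|_{\ell^p},\qquad
w_N(n)=N^{|s|}\jb{n+Ne_1}^s.
\]
We have $w_N(n)\to1$ for each $n$, and $w_N(n)\lesssim\jb n^{|s|}$ by
Peetre's inequality
\begin{equation}\label{eq:peetre}
\jb{\xi+\eta}^s\le2^{|s|/2}\jb\eta^s\jb\xi^{|s|}.
\end{equation}
Using the rapid decay of $\hat f_{\tau_0}$ at $t=0$, and Fatou's lemma
at $t=T$, we get, along the subsequence,
\[
\lim\|\psi(0)\|_{X^p_s}=b\|f_{\tau_0}\|_{X^p_0}<\delta,\qquad
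\liminf\|\psi(T)\|_{X^p_s}\ge b\|f_{\tau_1}\|_{X^p_0}>\delta^{-1}.
\]
This proves Theorem~\ref{theo:all}, and with it Theorem~\ref{theo:M}.
\qed

\section{Norm inflation with infinite loss of regularity}\label{sec:loss}

\begin{proof}[Proof of Theorems~\ref{theo:FLloss} and \ref{theo:Mloss}]
Since $d\si\ge2$, we can achieve \eqref{eq:kappa} with $\omega=0$. Take
\begin{align*}
(\kappa_1,\kappa_2,\kappa_3)&=(e_1,e_1+e_2,e_2)&&\text{if }d\ge2,\\
(\kappa_1,\dots,\kappa_5)&=(1,3,1,3,4)&&\text{if }d=1,\ \si\ge2,
\end{align*}
and let the remaining $\kappa_j$, whose number is even, be equal to
$\kappa_1$. Fix $\theta$ with
$\frac1m<\theta<\min\left(|s|,\frac1{2\si}\right)$. For each integer
$N\ge2m$, let $\psi_N$ be the solution with data \eqref{eq:data}, where
\[
A=1,\qquad a=N^\theta,\qquad\text{and set}\quad T=\frac c{2N}.
\]

We first estimate the data. With $\hat\alpha=\chi$, they read
\[
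\psi_N(0,x)=\frac{N^\theta}m\,\alpha(x)\sum_{j=1}^me^{iN\kappa_j\cdot x}.
\]
Multiplying $\alpha$ by $e^{i\eta\cdot x}$ translates $\hat\alpha$ and
$V_g\alpha$ by $\eta$ in the variable $\xi$. So by \eqref{eq:peetre},
for all $p,q\in[1,\infty]$,
\[
\|\psi_N(0)\|_{\F L^p_s}+\|\psi_N(0)\|_{M^{p,q}_s}\lesssim
N^{\theta+s}\Big(\|\alpha\|_{\F L^p_{|s|}}+\|\alpha\|_{M^{p,q}_{|s|}}\Big)
\to0.
\]

Next, \eqref{eq:T} holds because $a^{2\si}\le N$. Define
$\varphi\in\Sch(\R^d)$ by $\hat\varphi=\rho$. By
Proposition~\ref{prop:key} and Plancherel's theorem, there is
$t_N\in(0,\frac c{2N}]$ such that
\[
\big|\jb{\psi_N(t_N),S(t_N)\varphi}\big|\ge(2\pi)^dG(t_N)
\gtrsim N^{m\theta-1}\to\infty.
\]
Let $Y\hookrightarrow\Sch'(\R^d)$ be a Banach space. The family
$(S(t)\varphi)_{0\le t\le1}$ is bounded in $\Sch(\R^d)$, so the uniform
boundedness principle gives $|\jb{f,S(t)\varphi}|\le C_Y\|f\|_Y$ for all
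$f\in Y$ and $t\in[0,1]$. Hence $\|\psi_N(t_N)\|_Y\to\infty$ (the norm
being infinite outside $Y$). The choices $Y=\F L^p_k$ and $Y=M^{p,q}_k$
give the two theorems.
\end{proof}

\end{document}
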